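\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\m}{\mathfrak m}
\newcommand{\fkq}{\mathfrak q}
\newcommand{\rmr}{\mathrm r}
\newcommand{\ol}{\overline}

\title[The type of idealizations]{The Cohen-Macaulay type of idealizations without duality theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The formula of Goto, Kumashiro, and Loan for the Cohen-Macaulay type of an idealization is proved directly from the definition of the canonical module. In dimension zero, the term contributed by the base ring is the length of the kernel of one explicit map, and also the length of the cokernel of its transpose. Reduction by a non-zerodivisor gives the general case.
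\end{abstract}

\maketitle

\section{Introduction}

This paper aims to give an elementary proof of the formula in \cite{GKL} for the Cohen-Macaulay type of the idealization of a maximal Cohen-Macaulay (MCM) module.

For a module $M$ over a commutative ring $R$, the idealization $A=R\ltimes M$ is the group $R\oplus M$ with the product
$$(a,x){\cdot}(b,y)=(ab,\,ay+bx).$$
The construction goes back to Nagata \cite{N}. Suppose that $(R,\m,k)$ is a Cohen-Macaulay local ring of dimension $d$ and that $M$ is MCM. Then $A$ is a Cohen-Macaulay local ring of dimension $d$, with maximal ideal $\m\times M$ and residue field $k$. We write
$$\rmr_R(M)=\dim_k\Ext_R^d(k,M),\qquad \rmr(A)=\dim_k\Ext_A^d(k,A)$$
for the Cohen-Macaulay types. By a theorem of Reiten \cite{R}, $\rmr(A)=1$ exactly when $M$ is a canonical module of $R$. Goto, Kumashiro, and Loan determined $\rmr(A)$ for every MCM module $M$, by means of the evaluation map
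$$t^M_N:\Hom_R(M,N)\otimes_RM\to N,\qquad f\otimes x\mapsto f(x).$$
Their main theorem reads as follows, where $\mu_R$ stands for the minimal number of generators.

\begin{thm}[{\cite[Theorem 1.1]{GKL}}]\label{main}
If $R$ is a Cohen-Macaulay local ring with a canonical module $K$, then every MCM $R$-module $M$ satisfies
$$\rmr(R\ltimes M)=\rmr_R(M)+\mu_R(\Coker t^M_K).$$
\end{thm}

The proof in \cite{GKL}, the only earlier one we know, describes the action of $A$ on $\Hom_R(A,K)$ and counts the generators of this module. The count is short, but it rests on three results from the duality theory of canonical modules (see \cite[Theorem 3.3.7 and Proposition 3.3.11]{BH}):
\begin{enumerate}[{\rm (i)}]
\item $\Hom_R(A,K)$ is a canonical module of $A$;
\item the canonical module of $A$ is minimally generated by $\rmr(A)$ elements;
\item $\Hom_R(M,K)$ is minimally generated by $\rmr_R(M)$ elements.
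\end{enumerate}
The simplification offered here is that none of them is used or reproved. The canonical module of $A$ never appears, the generators of $\Hom_R(M,K)$ are never counted, and no biduality theorem, not even that of Matlis, is needed. We apply $\Hom_R(-,K)$ to one exact sequence in dimension zero, and then argue by induction on $d$. Apart from basic facts on depth, the tools are Nakayama's lemma and the usual change of rings for $\Ext$ modulo a non-zerodivisor.

Several ingredients have earlier sources. Lemma \ref{socle}, which describes the socle of $A$, is \cite[Proposition 2.1]{GKL}. There it leads to bounds for $\rmr(A)$, later extended by An \cite{An}, but it takes no part in the proof of Theorem \ref{main}. The vanishing of $\Coker t^M_K$ was characterized by Brennan and Vasconcelos \cite[Proposition 5.2]{BV}. The closest relative of our Proposition \ref{key} is the equality $\operatorname{Im}t^M_K=(0):_K\Ann_RM$ over Artinian rings, which Weaver \cite[Corollary 3.6]{W} obtains from Matlis duality; see \cite{LP} for the Gorenstein case. The lifting of homomorphisms in Section 3 is a standard argument (cf.\ \cite[Proposition 3.3.3]{BH}). Our contribution is to treat the generators of $\m$ and those of $M$ together, so that a single map links the socle of $A$ to $\Coker t^M_K$.

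Section 2 deals with dimension zero, and Section 3 completes the proof of Theorem \ref{main}. In Section 4 we deduce the characterization of residually faithful modules and give an example.

From now on, $(R,\m,k)$ is a Cohen-Macaulay local ring of dimension $d$, $M$ is a MCM $R$-module, and $A=R\ltimes M$. A \emph{canonical module} of $R$ is a finitely generated $R$-module $K$ such that
$$\Ext_R^d(k,K)\cong k\quad\text{and}\quad \Ext_R^i(k,K)=(0)\ \text{ for } i\ne d$$
(see \cite[Section 3.3]{BH}); in particular, $K$ is MCM. When $K$ is given, we put
$$L=\operatorname{Im}t^M_K=\sum_{f\in\Hom_R(M,K)}f(M),\qquad C=K/L.$$

\section{The case where $d=0$}

In this section $R$ is Artinian, so that types are dimensions of socles. We shall compute in two ways the dimension of the $k$-vector space
$$S=\{a\in R\mid a\m=(0)\text{ and } aM=(0)\}.$$

\begin{lemma}[{\cite[Proposition 2.1]{GKL}}]\label{socle}
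$\rmr(A)=\rmr_R(M)+\dim_kS$.
\end{lemma}

\begin{proof}
An element $(a,x)$ of $A$ kills $\m\times(0)$ if and only if $a\m=(0)$ and $\m x=(0)$. It kills $(0)\times M$ if and only if $aM=(0)$. So the socle of $A$ is $S\times[(0):_M\m]$.
\end{proof}

\begin{prop}\label{key}
If $K$ is a canonical module of $R$, then $\Ext_R^1(M,K)=(0)$ and $\mu_R(C)=\dim_kS$.
\end{prop}

\begin{proof}
Since $\Ext^1_R(k,K)=(0)$, induction on the length gives $\Ext_R^1(X,K)=(0)$ for every finitely generated $R$-module $X$. Hence $\Hom_R(-,K)$ is exact on such modules.

Let $a_1,\ldots,a_p$ generate $\m$ and let $x_1,\ldots,x_q$ generate $M$. By the definition of $S$, the sequence
$$0\to S\to R\overset{\varphi}{\longrightarrow}R^{\oplus p}\oplus M^{\oplus q},\qquad \varphi(1)=(a_1,\ldots,a_p,x_1,\ldots,x_q),$$
is exact. Applying $\Hom_R(-,K)$, we obtain the exact sequence
$$K^{\oplus p}\oplus\Hom_R(M,K)^{\oplus q}\overset{\varphi^*}{\longrightarrow}K\to\Hom_R(S,K)\to0,$$
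where $\varphi^*((w_i),(f_j))=\sum_ia_iw_i+\sum_jf_j(x_j)$. The image of $\varphi^*$ is $\m K+L$, so that
$$C/\m C\cong\Hom_R(S,K).$$
The right side has dimension $\dim_kS$, because $S$ is a direct sum of copies of $k$ and $\Hom_R(k,K)\cong k$.
\end{proof}

\section{The case where $d>0$ and the proof of Theorem \ref{main}}

We quote the following textbook fact, whose first part is Rees' lemma.

\begin{lemma}[{\cite[\S 18, Lemma 2]{M}}]\label{rees}
Let $B$ be a commutative ring, $N$ a $B$-module, and $a\in B$ a non-zerodivisor on both $B$ and $N$. For every $B/aB$-module $X$ and every $i\ge0$, the following hold.
\begin{enumerate}[{\rm (1)}]
\item $\Ext_B^{i+1}(X,N)\cong\Ext^i_{B/aB}(X,N/aN)$.
\item $\Ext_B^{i}(N,X)\cong\Ext^i_{B/aB}(N/aN,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the formula together with the equality $\Ext_R^1(M,K)=(0)$, by induction on $d$. For $d=0$, both follow from Lemma \ref{socle} and Proposition \ref{key}.

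Let $d>0$. Choose a non-zerodivisor $a\in\m$ on $R\oplus M\oplus K$, and let a bar denote reduction modulo $a$. Then $\ol R$ is Cohen-Macaulay of dimension $d-1$, the $\ol R$-module $\ol M$ is MCM, and $(a,0)$ is a non-zerodivisor of $A$ with quotient $\ol R\ltimes\ol M$. By Lemma \ref{rees} (1), $\ol K$ is a canonical module of $\ol R$, and
$$\rmr(A)=\rmr(\ol R\ltimes\ol M),\qquad \rmr_R(M)=\rmr_{\ol R}(\ol M).$$
The sequence $0\to K\overset{a}{\to}K\to\ol K\to0$ induces the exact sequence
\begin{multline*}
\Hom_R(M,K)\overset{\rho}{\longrightarrow}\Hom_R(M,\ol K)\to\Ext^1_R(M,K)\\
\overset{a}{\longrightarrow}\Ext_R^1(M,K)\to\Ext_R^1(M,\ol K).
\end{multline*}
Its last term is $\Ext^1_{\ol R}(\ol M,\ol K)$ by Lemma \ref{rees} (2), and this vanishes by induction. Nakayama's lemma gives $\Ext_R^1(M,K)=(0)$, so $\rho$ is surjective. Thus the maps $\ol M\to\ol K$ are exactly the reductions of the maps $M\to K$, whence
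$$\Coker t^{\ol M}_{\ol K}\cong K/(L+aK)\cong C/aC.$$
As $\mu_{\ol R}(C/aC)=\mu_R(C)$, all three terms of the formula are unchanged on passing to $\ol R$, where the formula holds by induction.
\end{proof}

\begin{remark}
The condition $\rmr_R(K)=1$ matters only in the last sentence of the proof of Proposition \ref{key}. The same argument therefore shows that
$$\mu_R(\Coker t^M_N)=\rmr_R(N){\cdot}\left[\rmr(R\ltimes M)-\rmr_R(M)\right]$$
for every MCM $R$-module $N$ with $\Ext_R^{d+1}(k,N)=(0)$. Here $R$ is not assumed to have a canonical module.
\end{remark}

\section{Residually faithful modules and an example}

Following \cite[Definition 5.1]{BV}, we call $M$ \emph{residually faithful} if $M/\fkq M$ is faithful over $R/\fkq$ for some parameter ideal $\fkq$ of $R$. The next result requires no further computation.

\begin{cor}[{\cite[Corollary 1.2]{GKL}, \cite[Proposition 5.2]{BV}}]
Let $K$ be a canonical module of $R$ and $\fkq$ any parameter ideal of $R$. The following are equivalent.
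\begin{enumerate}[{\rm (1)}]
\item $\rmr(R\ltimes M)=\rmr_R(M)$.
\item $t^M_K$ is surjective.
\item $M/\fkq M$ is a faithful $R/\fkq$-module.
\end{enumerate}
In particular, each of {\rm (1)} and {\rm (2)} holds if and only if $M$ is residually faithful.
\end{cor}

\begin{proof}
Theorem \ref{main} gives (1) $\Leftrightarrow$ (2). The ideal $\fkq$ is generated by a sequence that is regular on $R$ and on $M$, so by Lemma \ref{rees} (1) the types in (1) do not change modulo $\fkq$. By Lemma \ref{socle}, Condition (1) then says that $\Ann_{R/\fkq}(M/\fkq M)$ meets the socle of $R/\fkq$ in $(0)$. This is equivalent to (3), since every non-zero ideal of an Artinian local ring contains a non-zero element of the socle.
\end{proof}

Finally, we display both sides of Proposition \ref{key} in a small case.

\begin{ex}
Let $0\le s<n$ and $R=k[X_1,\ldots,X_n]/(X_1,\ldots,X_n)^2$, and write $a_i$ for the image of $X_i$ in $R$. For $M=R/(a_1,\ldots,a_s)$ we have $S=(a_1,\ldots,a_s)$ and $\rmr_R(M)=n-s$. The canonical module $K=\Hom_k(R,k)$ has a $k$-basis $w,w_1,\ldots,w_n$ with $a_iw_j=\delta_{ij}w$ and $\m w=(0)$. As $M$ is cyclic, $L=(0):_K(a_1,\ldots,a_s)$, which is spanned by $w,w_{s+1},\ldots,w_n$. Hence $C\cong k^{\oplus s}$, so that $\mu_R(C)=s=\dim_kS$ and $\rmr(R\ltimes M)=n$.
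\end{ex}

\end{document}
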